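# Global existence and convergence for the conformal Einstein–Dirac flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sire and Xu proved short-time existence for the conformal Einstein–Dirac flow for generic initial data, assuming that the Dirac operator has no rigid eigenspaces. We remove the rigidity assumption by proving that nonzero Dirac eigenvalues are generically simple in every conformal class and every dimension. We then solve the flow from every initial metric, and for all time if the Yamabe constant is nonnegative. If this constant is positive, every global solution converges when the manifold is three-dimensional or locally conformally flat. Examples show that global existence and convergence can both fail without such hypotheses.

## 1 Introduction

The Yamabe problem can be solved by minimizing the total scalar curvature in a conformal class, or by following its gradient flow. This flow, introduced by Hamilton, exists for all time [Y]. Its convergence was established in increasing generality by Ye [Y], Schwetlick and Struwe [SS], and Brendle [B1, B2]. We study the same questions when the metric is coupled to a spinor.

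Let $(M,g)$ be a closed connected spin manifold of dimension $m\ge3$. Let $D$ be its Dirac operator, $L=-c_m\Delta+\mathrm{Scal}_g$ with $c_m=\frac{4(m-1)}{m-2}$ its conformal Laplacian, and $Y$ its Yamabe constant. Put $E(u)=\int uLu$, and let $C^\infty_+$ be the set of smooth positive functions. The conformal Einstein–Dirac system can be written as

$$Lu=E(u)|\psi|^2u^{\frac{4-m}{m-2}},\tag{1.1}$$

$$D\psi=\lambda u^{\frac2{m-2}}\psi,\qquad \int u^{\frac2{m-2}}|\psi|^2=1,\qquad\lambda\ne0 .\tag{1.2}$$

Maalaoui and Martino studied it variationally in dimensions three and four [MM1, MM2]. See also [BM] for its ground states on $\mathbb R^3$, and [XXY] for perturbations on spheres. Sire and Xu [SX] proposed the flow

$$\partial_tu^{\frac{m+2}{m-2}}=-\frac{m+2}{m-2}\Big(Lu-E(u)|\psi|^2u^{\frac{4-m}{m-2}}\Big),\tag{1.3}$$

with (1.2) as a constraint. They proved short-time existence and uniqueness for generic $u(0)$. For $m\geq4$ they assume that $D$ has no *rigid* eigenspace, that is, no multiple eigenvalue whose normalized eigenspinors all have the same pointwise length. This fails, for example, on the round sphere. They leave open the removal of this assumption, global existence for large data, and convergence. We know of no later work on these questions.

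We call an eigenvalue of (1.2) *simple* if its complex multiplicity is $2$ when $m\equiv2,3,4\pmod 8$, and $1$ otherwise. These are the smallest values allowed by the Clifford algebra (see Section 2).

**Theorem 1.1.** *For a residual set of $u_0\in C_+^\infty$, all nonzero eigenvalues of (1.2) are simple. For such $u_0$ and any eigenpair $(\lambda_0,\psi_0)$, the flow has a smooth solution on some interval $[0,T)$, and $u$, $\lambda$, $|\psi|$ are unique.*

The first assertion is due to Dahl [D] for $m=3$, and he conjectured generic simplicity in all dimensions. Canzani [C] obtained it in the absence of rigid eigenspaces.

To start at a multiple eigenvalue, or to pass through one, we allow the spinor to jump within its eigenspace.

**Definition 1.2.** A *solution* on an interval $I$ consists of a map $u:I\to C_+^\infty$, locally Lipschitz into every $C^k(M)$, and a continuous choice $\lambda(t)\neq0$ of eigenvalue for $u(t)$. We require that for almost every $t$, (1.2) and (1.3) hold with some spinor $\psi(t)$.

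**Theorem 1.3.** *Let $u_0\in C_+^\infty$ be arbitrary, and let $\lambda_0\ne0$ be any eigenvalue for $u_0$.*

1. *There is a solution on some $[0,T]$ starting from $(u_0,\lambda_0)$. Every solution is smooth near the times at which $\lambda(t)$ is simple, and is unique for as long as $\lambda(t)$ stays simple.*
2. *If $Y\ge0$, every solution on a compact interval $[0,T]$ extends to $[0,\infty)$.*
3. *If $m=3$ and $Y>0$, there is a solution on $[0,\infty)$ starting from $(u_0,\lambda_0)$ that is smooth outside a closed countable set of times.*

**Theorem 1.4.** *Let $Y>0$ and let $(u,\lambda)$ be a solution on $[0,\infty)$. Assume one of the following:*

- *(a) $m=3$;*
- *(b) $g$ is locally conformally flat;*
- *(c) $|\lambda(0)|^{m-2}E(u(0))<m(m-1)(m/2)^{m-2}\operatorname{vol}(S^m)$.*

*Then $u(t)\to u_\infty>0$ in $C^\infty$ and $\lambda(t)\to\lambda_\infty\neq0$. Moreover $(u_\infty,\lambda_\infty,\psi_\infty)$ solves (1.1)–(1.2) for some $\psi_\infty$.*

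By analogy with the Yamabe flow, one might expect global existence and convergence on every manifold. Both are false.

**Theorem 1.5.**

1. *If $m\ge4$ and $Y<0$, there is a nonempty open set of $u_0\in C^\infty_+$ such that no solution starting from $u_0$ and its first positive eigenvalue exists on $[0,1]$.*
2. *There are metrics on $S^4$, arbitrarily $C^\infty$-close to the round one, that carry a smooth solution on $[0,\infty)$ with $\max u(t)\to\infty$.*

We do not prove uniqueness beyond a multiple eigenvalue. We also leave open global existence when $m=3$ and $Y<0$, and convergence when $Y\le0$. Our example of non-convergence is in dimension four only.

The proof of Theorem 1.4 follows the plan of Brendle [B1]: a Łojasiewicz–Simon inequality [Si] is extended to bubbling sequences with the help of the positive mass theorem. Here, however, the bubbles are not classified and may be degenerate. We deal with this by writing the energy in a form without derivatives, which can be split by sharp cut-offs.

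Section 2 fixes notation and Section 3 treats the eigenvalue problem. Section 4 proves Theorems 1.1, 1.3 and 1.5(1). Section 5 proves Theorem 1.4, and Section 6 proves Theorem 1.5(2).

## 2 Basic notations

Put $p=\frac{2m}{m-2}$ and $s=\frac{m-1}{m-2}$. For $u\in C_+^\infty$ and $\psi$ as in (1.2), set

$$V=u^{\frac2{m-2}},\quad dv_u=u^p\,dv_g,\quad R_u=u^{1-p}Lu,\quad \rho=u^{-2s}|\psi|^2,\quad\sigma=R_u-E(u)\rho .$$

The metric $V^2g$ has scalar curvature $R_u$, and $u^{-s}\psi$ is an eigenspinor of its Dirac operator with $\int\rho\,dv_u=1$. The flow reads $\partial_tu=-\sigma u$. We write $\|\sigma\|$ for the norm in $L^2(dv_u)$, and $A\simeq B$ for $C^{-1}B\le A\le CB$. Replacing $D$ by $-D$, we assume $\lambda>0$ along solutions. The positive eigenvalues, with multiplicity, are $\lambda_1(u)\le\lambda_2(u)\le\cdots$.

We recall the following from [LM, Ch. I]. If $m\equiv1\pmod 4$, the real Clifford algebra maps onto $\operatorname{End}_{\mathbb C}(\Sigma_x)$, where $\Sigma_x$ is the spinor fibre. Otherwise there is a parallel antiunitary map $\mathcal J$ commuting with Clifford multiplication, and the image consists of the complex endomorphisms commuting with $\mathcal J$. One has $\mathcal J^2=-1$ exactly when $m\equiv2,3,4\pmod8$. In particular, $|\psi|$ is determined by $u$ when $\lambda$ is simple.

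We also use that a nontrivial solution of $D\psi=W\psi$, with $W$ a smooth real function, vanishes only on a null set [Bä].

**Lemma 2.1.**

- *(a) Every nonzero eigenvalue satisfies $|\lambda|\,\|V\|_m\ge c>0$.*
- *(b) If $u\ge c>0$ on a fixed open set, then $\lambda_k(u)\le C(k,c)$.*
- *(c) Suppose $V_n\to V_*\ne0$ in $L^m$ and $(\lambda_n,\psi_n)$ solve (1.2) with $\lambda_n$ bounded. Then a subsequence of $\psi_n$ converges in every $L^r$, $r<\infty$, to a normalized eigenspinor for the weight $V_*$.*

*Proof.* (a) This is well known; see [A]. Since $V\psi\perp\ker D$,
$$1=\lambda\langle V\psi,D^{-1}V\psi\rangle\le C|\lambda|\|V\psi\|^2_{2m/(m+1)}\le C|\lambda|\|V\|_m.$$

(b) Fix a $k$-dimensional space of spinors supported in the open set on which $\int\langle D\varphi,\varphi\rangle$ is positive definite. It contains some $\varphi\neq0$ that is $V$-orthogonal to the first $k-1$ positive eigenspinors. For this $\varphi$, $\lambda_k\int\langle D\varphi,\varphi\rangle\le\int V^{-1}|D\varphi|^2$.

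(c) Split $V_n$ into a uniformly bounded part and a part that is small in $L^m$. Elliptic estimates and interpolation give $\|\psi_n\|_{W^{1,q}}\le C_q\|\psi_n\|_1$ for $1<q<m$. If $\|\psi_n\|_1\to\infty$, then $\psi_n/\|\psi_n\|_1$ subconverges to some $\psi_*\ne0$ with $V_*\psi_*=0$. This would be a harmonic spinor vanishing on a set of positive measure. So $\|\psi_n\|_1$ is bounded, and Rellich's theorem applies. ∎

## 3 Perturbation of the weighted eigenvalue problem

### 3.1 Reduction to a matrix

**Lemma 3.1.** *Let $\lambda_0>0$ be an eigenvalue for $u_0$ of complex multiplicity $n$. On a $C^1$-neighbourhood $\mathcal O$ of $u_0$ there are Hermitian $n\times n$ matrices $\mathsf M(u)$ and spinors $\psi_\xi(u)$, linear in $\xi\in\mathbb C^n$, with the following properties. They depend smoothly on $u$, also in each $C^{k,\alpha}$ with $k\geq1$. The eigenvalues of $\mathsf M(u)$ are the eigenvalues for $u$ near $\lambda_0$, and its unit eigenvectors $\xi$ give the normalized eigenspinors $\psi_\xi(u)$.*

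*Put $\ell_\xi=\langle\mathsf M\xi,\xi\rangle$ and $F_\xi=\ell_\xi^{m-2}E$. If $\xi$ is a unit eigenvector of $\mathsf M(u)$ with eigenvalue $\lambda$, then*

$$dF_\xi(u)[\dot u]=2\lambda^{m-2}\int\sigma_\xi\,\frac{\dot u}u\,dv_u,\tag{3.1}$$

*where $\sigma_\xi$ is formed with $\psi_\xi(u)$.*

*Proof.* Apply the Riesz projection $\frac1{2\pi i}\oint(\zeta V-D)^{-1}V\,d\zeta$ to a basis of the initial eigenspace, and orthonormalize with weight $V$. Define $\mathsf M$ by $\ell_\xi=\int\langle D\psi_\xi,\psi_\xi\rangle$. At an eigenvector, differentiating $\int V|\psi_\xi|^2=1$ gives $d\ell_\xi=-\lambda\int\dot V|\psi_\xi|^2$. Together with $dE=2\int\dot uLu$, this is (3.1). ∎

In particular, each $\lambda_j$ is locally Lipschitz.

### 3.2 Generic simplicity

A rigid eigenspace does not split at first order, so we use perturbations of order up to $m+1$. These are computed from the singularity of the Green kernel, which Hermann [He] used in a related way to study zeros of eigenspinors.

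For distinct $y_0,\dots,y_n\in\mathbb R^m$, define an element of the real Clifford algebra by

$$T(y)=\sum_{\pi\in S_{n+1}}\frac{y_{\pi(0)}-y_{\pi(1)}}{|y_{\pi(0)}-y_{\pi(1)}|^m}\cdots\frac{y_{\pi(n-1)}-y_{\pi(n)}}{|y_{\pi(n-1)}-y_{\pi(n)}|^m},$$

with $T=1$ for $n=0$. Conjugation is the anti-automorphism extending $v\mapsto-v$. It corresponds to the adjoint on spinors.

**Lemma 3.2.** *The elements $T(y)$ with $0\le n\le m$ span the space of self-conjugate elements.*

*Proof.* That space is $\bigoplus_{n\equiv0,3\ (4)}\Lambda^n$. Reversing $\pi$ shows that $T(y)$ belongs to it. The element $T(y)$ has degree at most $n$, and its part of degree $n$ is

$$c(y)\,(y_0-y_1)\wedge\dots\wedge(y_{n-1}-y_n),\qquad c(y)=\sum_\pi\operatorname{sgn}\pi\prod_{j=1}^n|y_{\pi(j-1)}-y_{\pi(j)}|^{-m}.$$

The edge lengths of an $n$-simplex vary independently in an open set. Two permutations give the same monomial in these lengths only if they are equal or reverse to each other. For $n\equiv0,3\pmod 4$ the reversal is even, so no cancellation occurs. Hence every $n$-plane contains a simplex with $c(y)\ne0$. Induction on $n$ finishes the proof. ∎

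**Proposition 3.3.** *A nonzero eigenvalue for $u$ that splits under no $C^\infty$-small perturbation of $u$ is simple.*

*Proof.* By conformal covariance assume $u=1$. Let $\mathcal E=\ker(D-\lambda)$, let $P$ be the projection onto $\mathcal E$, and put $K=(D-\lambda)^{-1}(1-P)$. Take smooth real functions $f_0,\dots,f_n$ with disjoint supports, and put $W=\sum t_if_i$ with $t$ small.

If $\lambda+\nu$ is an eigenvalue of $D-W$ near $\lambda$, then $\lambda$ is an eigenvalue for the weight $1+(W+\nu)/\lambda$. By hypothesis it has multiplicity $\dim\mathcal E$. So there is exactly one such $\nu=\nu(t)$, and it is analytic in $t$. Eliminating the component of the eigenspinor in $\mathcal E^\perp$ gives

$$-\nu\,\mathrm{Id}_{\mathcal E}=\sum_{r\ge0}PW(K_\nu W)^rP,\qquad K_\nu=\sum_{j\ge0}\nu^jK^{j+1}.$$

Let $\nu_S$ be the coefficient of $\prod_{i\in S}t_i$ in $\nu$. Then $-\nu_S\mathrm{Id}$ is a finite sum of terms

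$$\nu_{S_1}\cdots\nu_{S_b}\;Pf_{i_0}K^{j_1+1}f_{i_1}\cdots K^{j_r+1}f_{i_r}P,\qquad b=j_1+\dots+j_r,\tag{3.2}$$

where $\{i_0\},\dots,\{i_r\},S_1,\dots,S_b$ partition $S$. The kernels of the $K^{j+1}$ are smooth off the diagonal. By induction on $|S|$, we may therefore let $f_i$ tend to the Dirac mass at $x_i=\exp_x(\varepsilon y_i)$.

These kernels are $O(d^{1-m})$. The leading term of the kernel of $K$ at $(x',x'')$ is a nonzero constant times $(x'-x'')/|x'-x''|^m$. Induction gives $\nu_S=O(\varepsilon^{(1-m)(|S|-1)})$, and shows that (3.2) is $O(\varepsilon^{(1-m)(|S|-1-b)})$. So only the terms with $b=0$ contribute at top order.

Take $S=\{0,\dots,n\}$, multiply by $\varepsilon^{(m-1)n}$, and let $\varepsilon\to0$. If $A:\mathcal E\to\Sigma_x$ denotes evaluation, we find that $A^*T(y)A$ is a scalar. By Lemma 3.2, $A^*\Pi A$ is a scalar for every Hermitian $\Pi$ in the image of the real Clifford algebra.

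Choose $x$ with $A\neq0$. Then $A^*A=c\,\mathrm{Id}$ with $c>0$. Let $\mathcal E_1\subset\mathcal E$ be a minimal nonzero complex subspace invariant under $\mathcal J$, or any line if $m\equiv1\pmod4$. The orthogonal projection $\Pi$ onto $A\mathcal E_1$ lies in the image of the Clifford algebra, and $c^{-1}A^*\Pi A$ is the projection onto $\mathcal E_1$. Hence $\mathcal E=\mathcal E_1$. ∎

The set of $u$ for which $\lambda_k(u)$ is simple is open. It is also dense: in any open set, choose $u$ minimizing the multiplicity of $\lambda_k(u)$ and apply Proposition 3.3. The same holds for the negative eigenvalues. This proves the first assertion of Theorem 1.1.

## 4 The initial-value problem

### 4.1 Energy and regularity

**Lemma 4.1.** *Along any solution the volume $\int u^p$ is constant. The function $F=\lambda^{m-2}E(u)$ is locally Lipschitz, and*

$$F'=-2\lambda^{m-2}\|\sigma\|^2\ \text{ a.e.},\qquad \|u(t_1)^{p/2}-u(t_2)^{p/2}\|_2\le\frac p2\int_{t_1}^{t_2}\|\sigma\|\,dt.\tag{4.1}$$

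*Proof.* The volume is constant because $\int\sigma\,dv_u=0$, and the inequality follows from $\partial_tu=-\sigma u$.

The function $\lambda$ is a continuous selection from locally finitely many Lipschitz functions, so it is locally Lipschitz. Fix a time at which (1.3) holds and $u$ and all $\lambda_j(u)$ are differentiable. Apply Lemma 3.1 there, with $\psi_\xi=\psi(t)$. At nearby times, both $\lambda$ and $\ell_\xi(u)$ lie between the smallest and largest eigenvalues of $\mathsf M(u)$. These two eigenvalues touch at the given time, so they have the same derivative there. Thus $F'=\frac d{dt}F_\xi(u)$, and (3.1) applies. ∎

The left side of the inequality in (4.1) controls the variation of $u$ in $L^p$ and of $V$ in $L^m$.

**Lemma 4.2.** *Let $u$ be locally Lipschitz into every $C^k$, with $K^{-1}\le u\le K$ and $\partial_tu=-u(R_u-e\tilde\rho)$ on $[0,T)$. Suppose $|e(t)|\le K$, and that $\tilde\rho(t)$ is the density $\rho$ of an eigenspinor for some $u(t')$, $t'\le t$, with eigenvalue at most $K$.*

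*Then $u$ and $\partial_tu$ are bounded in every $C^k(M)$, in terms of $k$, $K$, $u(0)$ and an upper bound for $T$. If always $t'=t$, the bounds for $t\ge1$ are independent of $u(0)$.*

*Proof.* By elliptic regularity, a $C^k$ bound for $u$ gives one for $\tilde\rho$, for every $k\ge0$. The equation is
$$\partial_tu-c_mu^{2-p}\Delta u=-\mathrm{Scal}_g\,u^{3-p}+e\tilde\rho u.$$
The Krylov–Safonov estimate bounds $u$ in a Hölder space. The $W_q^{2,1}$ estimates then bound it in $C^1(M)$ (see [Li]). Now differentiate in space, apply the $W^{2,1}_q$ estimates again, and iterate. Interior estimates give the last statement. ∎

### 4.2 Local existence

We use a time discretization, and recover a single spinor in the limit from the energy identity. This device is known for nonconvex differential inclusions and gradient flows [BCC, RS].

**Proposition 4.3.** *Every pair $(u_0,\lambda_0)$ admits a solution on some $[0,T]$. If $E(u_0)>0$, we may take $\lambda(t)$ to be the smallest eigenvalue of $\mathsf M(u(t))$.*

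*Proof.* If $R_{u_0}\equiv0$, the constant solution will do, so assume otherwise. Let $\Lambda(u)$ be the smallest eigenvalue of $\mathsf M(u)$ if $E(u_0)>0$, and the largest if $E(u_0)\le0$. Let $\Xi(u)$ be the set of its unit eigenvectors, and put $\mathcal F=\Lambda^{m-2}E$.

Fix a step $\tau$ and put $t_n=n\tau$. Given $u_n=u^\tau(t_n)$, choose $\xi_n\in\Xi(u_n)$. On $[t_n,t_{n+1}]$, solve the quasilinear equation
$$\partial_tu=-u\big(R_u-E(u_n)\rho_{\xi_n}(u_n)\big).$$
Lemma 4.2 gives bounds independent of $\tau$ while $u^\tau$ stays in a small $C^1$-ball about $u_0$. So $u^\tau$ stays in that ball on an interval $[0,T]$ independent of $\tau$. With $\sigma_n=\sigma_{\xi_n}(u_n)$ we have $u_{n+1}=u_n(1-\tau\sigma_n)+O(\tau^2)$ in every $C^k$.

After shrinking $T$, we have $E>0$ along these curves if $E(u_0)>0$, and $E\le0$ otherwise. When $E(u_0)=0$, this follows from $E'=-2\int R_{u_0}^2dv_{u_0}+O(t)$. Hence along the curves $\mathcal F\le F_\xi$ for every unit $\xi$, with equality for $\xi\in\Xi(u)$. By (3.1),

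$$\mathcal F(u_{n+1})\le F_{\xi_n}(u_{n+1})\le\mathcal F(u_n)-2\tau\Lambda(u_n)^{m-2}\|\sigma_n\|^2+C\tau^2 .\tag{4.2}$$

Along a sequence $\tau\to0$, $u^\tau$ converges in every $C^k$, uniformly in $t$, to a Lipschitz curve $u$. The step functions $\sigma^\tau$ with values $\sigma_n$ converge weakly to $\bar\sigma=-\partial_tu/u$. Let $(\cdot,\cdot)$ be the $L^2$ product on $M\times[0,T]$ for the measure $2\Lambda(u)^{m-2}dv_u\,dt$. Summing (4.2) gives
$$\limsup(\sigma^\tau,\sigma^\tau)\le\mathcal F(u_0)-\mathcal F(u(T)).$$

For almost every $t$ and every $\xi\in\Xi(u(t))$, the function $F_\xi(u)-\mathcal F(u)$ is differentiable at $t$ and has a minimum there. Hence
$$\tfrac d{dt}\mathcal F(u)=-2\Lambda^{m-2}\int\sigma_\xi\bar\sigma\,dv_u .$$
Every limit point of $\sigma^\tau(t)$ is such a $\sigma_\xi$. By dominated convergence,
$$(\bar\sigma,\bar\sigma)=\lim(\sigma^\tau,\bar\sigma)=\mathcal F(u_0)-\mathcal F(u(T)).$$
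So $\sigma^\tau\to\bar\sigma$ strongly. Passing to a subsequence, we conclude that for almost every $t$ we have $\bar\sigma(t)=\sigma_\xi$ for some $\xi\in\Xi(u(t))$. Thus $(u,\Lambda(u))$ is a solution. ∎

*Proof of Theorems 1.1 and 1.3(1).* Near a simple eigenvalue, $\rho$ is a smooth function of $u$ by Lemma 3.1. The equation then gives smoothness in time by induction, and $\psi_\xi(u(t))$ is a smooth eigenspinor with any prescribed initial value.

The difference $w$ of two solutions satisfies $|\partial_tw-c_mu^{2-p}\Delta w|\le C\|w(t)\|_{C^1}$. If $w(0)=0$, the $W^{2,1}_q$ estimate with $q>m+2$ gives
$$\sup_{[0,t]}\|w\|_{C^1}\le Ct^{1/q}\sup_{[0,t]}\|w\|_{C^1}.$$
This proves uniqueness. ∎

**Lemma 4.4.** *If $m=3$ and $E(u_0)>0$, the solution in Proposition 4.3 can be chosen so that $\lambda(t)$ is simple for all small $t>0$.*

*Proof.* Choose $\xi_0$ to maximize $\|\sigma_\xi(u_0)\|$ among unit vectors, and call the maximum $s_0$. Minimality of $\xi_n$ and $\xi_{n+1}$ gives
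$$F_{\xi_{n+1}}(u_{n+1})-F_{\xi_{n+1}}(u_n)\le F_{\xi_n}(u_{n+1})-F_{\xi_n}(u_n).$$
By (3.1), $\|\sigma_n\|^2\le\|\sigma_n\|\|\sigma_{n+1}\|+C\tau$. Hence $\|\sigma_{n+1}\|^2\ge\|\sigma_n\|^2-C\tau$, and (4.2) yields
$$\mathcal F(u(t))\le\mathcal F(u_0)-2\lambda_0s_0^2t+Ct^2 .$$

Suppose $\lambda(t_j)$ is not simple for some $t_j\downarrow0$. Along a subsequence, $(u(t_j)-u_0)/t_j\to-\sigma_*u_0$ in $C^1$, with $\|\sigma_*\|\le s_0$. We may also assume that three-dimensional subspaces of the eigenspaces of $\mathsf M(u(t_j))$ for $\lambda(t_j)$ converge to a subspace $\mathcal K$.

For a unit $\xi\in\mathcal K$, the last inequality and (3.1) give $\int\sigma_\xi\sigma_*\,dv_{u_0}\ge s_0^2$. Hence $\sigma_\xi=\sigma_*$, so $|\psi_\xi|$ is independent of $\xi$. But the spinor bundle has rank two, so at each point some $\psi_\xi$ vanishes. Then all of them vanish identically, which is absurd. ∎

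### 4.3 Global existence

**Proposition 4.5.** *Let $(u,\lambda)$ be a solution on $[0,T)$ with $T<\infty$. Suppose that $Y>0$, or that $Y=0$ and $\lambda(t)\le\lambda_k(u(t))$ for a fixed $k$. Then the solution extends to $[0,T]$.*

*Proof.* By Lemmas 2.1(a) and 4.1, we have $\lambda\ge c$, $0\le E\le C$ and $\int_0^T\|\sigma\|^2<\infty$. In particular $V(t)$ converges in $L^m$ to a nonzero limit as $t\to T$.

*Lower bound.* Let $v$ solve $\partial_tv=-vR_v$ with $v(t_0)=u(t_0)$. Then $E(v)$ is nonincreasing and $\frac d{dt}\int v^p=-pE(v)$. So $v$ keeps at least half of its volume for a time $\tau_0$ independent of $t_0$. Up to rescaling, $v$ is the normalized Yamabe flow, which exists for all time [Y]. Hence $v$ is smooth and positive on $[t_0,t_0+\tau_0]$. Take $t_0>T-\tau_0$. Since $\partial_tu\ge-uR_u$, comparison gives $u\ge v\ge c$ on $[t_0,T)$.

*Upper bound.* The eigenvalue is bounded: use $F\le F(0)$ if $Y>0$, and Lemma 2.1(b) if $Y=0$. By Lemma 2.1(c), $\psi(t)$ is bounded in every $L^r$. Multiplying (1.3) by $u^a$ with $a\ge1$ gives
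$$\frac d{dt}\int u^{a+p-1}\le C\int(1+|\psi|^2)u^{a+1}\le C\Big(1+\int u^{a+p-1}\Big).$$
So $u$ is bounded in every $L^r$. By (1.2), $\psi$ is bounded in $L^\infty$, and hence so is $\rho$. The maximum principle now bounds $u$.

By Lemma 4.2, $u$ extends to $t=T$. So does $\lambda$, because it is continuous and bounded and the spectrum for $u(T)$ is discrete. ∎

*Proof of Theorem 1.3(2) and (3).* A solution on a compact interval satisfies $\lambda\le\lambda_k(u)$ for some $k$. By Zorn's lemma it has a maximal extension with this property. If that extension had a finite lifetime $T$, it would extend to $T$ by Proposition 4.5. If $E(u(T))>0$, Proposition 4.3 continues it with the same property. If $E(u(T))=0$, then $u(T)$ minimizes $E$, so it is scalar flat and continues as a constant. This proves (2).

For (3), consider instead solutions for which each time is followed by an open interval on which $\lambda$ is simple, and use Lemma 4.4. The non-simple times then form a closed set whose points are isolated from the right. Such a set is countable. ∎

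### 4.4 Singularities in finite time

*Proof of Theorem 1.5(1).* Choose $u_1\in C_+^\infty$ with $E(u_1)<0$. Put $u_*=\zeta^{m-2}u_1$, where $\zeta\geq0$ is a smooth cut-off vanishing on a ball $\mathcal B$. If the ball is small, we can arrange $E(u_*)<0$. The weight $V_*$ is smooth.

It suffices to rule out solutions $(u_n,\lambda_n)$ on $[0,1]$ with $u_n(0)\to u_*$ in $C^1$ and $\lambda_n(0)=\lambda_1(u_n(0))$.

By Lemma 2.1(b), the numbers $\lambda_n(0)$ are bounded. Normalized eigenspinors of $V_*$ with distinct eigenvalues are $V_*$-orthogonal, so there are only countably many such eigenvalues. Choose $\Lambda>\sup\lambda_n(0)$ different from all of them. By Lemma 2.1(c), $\Lambda$ is not an eigenvalue for any positive weight $L^m$-close to $V_*$.

As long as $\lambda_n\le\Lambda$, we have $-C\le F\le-c$ and $E\le-c$, and (4.1) gives
$$\|u_n(t)^{p/2}-u_n(0)^{p/2}\|_2\le C\sqrt t.$$
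By continuity of $\lambda_n$, these bounds hold on a fixed interval $[0,\tau]$ for large $n$.

Fix $0\le\chi\in C_c^\infty(\mathcal B)$ with $\chi\not\equiv0$. Then
$$\frac1{p-1}\frac d{dt}\int\chi u_n^{p-1}=-\int u_nL\chi-|E|\int\chi|\psi_n|^2u_n^{\frac{4-m}{m-2}}.$$
Consider any sequence $n\to\infty$, $t_n\to0$. Then $u_n(t_n)\to0$ in $L^p(\mathcal B)$, so the first integral tends to zero. By Lemma 2.1(c), $\psi_n(t_n)$ subconverges to an eigenspinor $\psi_*$ for $V_*$. Since $m\geq4$, Fatou's lemma bounds the lower limit of the second integral below by $\int\chi|\psi_*|^2$, which is positive.

It follows that, after shrinking $\tau$, the right side is at most $-c$ on $[0,\tau]$ for all large $n$. As $\int\chi u_n(0)^{p-1}\to0$, we get $\int\chi u_n(\tau)^{p-1}<0$, a contradiction. ∎

## 5 Convergence

### 5.1 Set up and profiles

In this section $Y>0$ and $(u,\lambda)$ is a solution on $[0,\infty)$. The operators $L$ and $D$ are invertible, with kernels $G\simeq d^{2-m}$ and $|\Gamma|\le Cd^{1-m}$. By Lemmas 2.1 and 4.1,
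$$E\simeq\lambda\simeq1,\qquad F\downarrow F_\infty,\qquad\int_0^\infty\|\sigma\|^2dt<\infty .$$
So $u$ is bounded in $H^1$, and $\psi$ is bounded in $W^{1,2m/(m+1)}\subset L^{2m/(m-1)}$.

For a pair $z=(u,\psi)$ with $u>0$, put
$$\mathcal H(z)=u^{\frac2{m-2}}|\psi|^2,\quad\mathcal N=\tfrac12\nabla\mathcal H,\quad\mathcal A=(L,D),\quad\mathcal G=\mathcal A^{-1},$$
$$J(z)=\langle z,\mathcal Az\rangle-\int\mathcal H(z),\qquad\mathcal R(z)=\tfrac12\nabla J(z)=\mathcal Az-\mathcal N(z).$$
Here $\langle\cdot,\cdot\rangle$ is the real $L^2$ pairing. All these objects are conformally covariant.

Call $t$ *regular* if (1.3) holds at $t$. At such a time we take
$$z=\big(\lambda^{\frac{m-2}2}u,\ \sqrt{(m-2)\lambda^{m-3}E}\;\psi\big).$$
Then
$$J(z)=F,\qquad\mathcal R(z)=\big(\lambda^{\frac{m-2}2}\sigma u^{p-1},0\big).\tag{5.1}$$

For points $x_i\in M$ and scales $\mu_i\in(0,1]$, define
$$b_i=\Big(\frac{\mu_i}{\mu_i^2+d(\cdot,x_i)^2}\Big)^{\frac{m-2}2},\qquad\varepsilon_{ij}=\Big(\frac{\mu_i\mu_j}{\mu_i^2+\mu_j^2+d(x_i,x_j)^2}\Big)^{\frac{m-2}2},$$
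with $d^2$ smoothed near the cut locus. Direct integration gives
$$\int d(x,\cdot)^{2-m}b_i^{p-1}\simeq b_i(x),\qquad\int d(x,\cdot)^{1-m}b_i^{p-s}\le Cb_i(x)^s .\tag{5.2}$$
Since $b_j\le C\mu_j^{(m-2)/2}\max(\mu_j,d(\cdot,x_j))^{2-m}$, this implies the familiar interaction estimates (cf. [Ba])
$$\int b_i^{p-1}b_j\le C\varepsilon_{ij},\qquad\int b_i^{p-s}b_j^s\le C\varepsilon_{ij}^s .\tag{5.3}$$

We use the profile decomposition of Solimini [So], in its form for closed manifolds [DT]. It states that a bounded sequence in $H^1(M)$ has a subsequence with the following properties.

- There are at most countably many sequences $(x_i,\mu_i)$, with $\mu_i\to0$ and $\varepsilon_{ij}\to0$ for $i\neq j$.
- The rescalings at $(x_i,\mu_i)$ converge weakly to nonzero $U_i\in\dot H^1(\mathbb R^m)$, and $\sum\|\nabla U_i\|_2^2<\infty$.
- The subsequence equals its weak limit $U_0$, plus the sum of the concentrated and cut-off $U_i$, plus a term tending to $0$ in $L^p$.

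We include the index $0$, with $\mu_0=1$, exactly when $U_0\ne0$. We put $X_0=M$ and $X_i=S^m$ for $i\geq1$. The index of the sequence is suppressed in $x_i,\mu_i,b_i$.

**Lemma 5.1.** *Let $t_k\to\infty$ be regular times with $\delta=\|\sigma(t_k)\|\to0$. Along a subsequence there are finitely many profiles. The rescalings of $z(t_k)$ converge almost everywhere to smooth critical points $z_i$ of $J$ on $X_i$, with positive first component. Moreover,*
$$u(t_k)=u'+u'',\qquad u'\simeq\sum b_i,\qquad\|u''\|_p\to0 .\tag{5.4}$$

*Proof.* The Lichnerowicz formula gives $\int R_u\rho\,dv_u\le4\lambda^2$. Hence $E\|\rho\|^2\le4\lambda^2+\delta\|\rho\|$, and $\rho u^{p/2}$ is bounded in $L^2$.

Let $(U,\Psi)$ be the limit of $z(t_k)$ at one of the scales. Local compactness gives $D\Psi=U^{2/(m-2)}\Psi$. The first component of $\mathcal N(z)$ is a bounded constant times $(\rho u^{p/2})V$. After rescaling, the first factor converges weakly in $L^2$ and the second strongly in $L^2_{\rm loc}$. So $LU\ge0$, and therefore $U>0$. Almost everywhere convergence now identifies the limit of $\mathcal N(z)$, and $\mathcal R(U,\Psi)=0$.

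For $i\ge1$, transfer $(U,\Psi)$ to $S^m$. It is a weak solution there, since a point has zero capacity. In all cases $U\ge c>0$ on $X_i$, by positivity of the Green function. Split $U^{2/(m-2)}$ into a bounded part and a part $V''$ that is small in $L^m$. Inverting $1-D^{-1}V''$ and iterating shows that $\Psi$ lies in every $L^r$. The scalar equation then bounds $U$, and smoothness follows.

Lemma 2.1(a) bounds $\|U\|_p$ below, so there are finitely many profiles. Finally, smoothness and positivity on $S^m$ mean that $U_i\simeq(1+|y|)^{2-m}$ on $\mathbb R^m$. This gives (5.4). ∎

### 5.2 Pointwise bounds

**Lemma 5.2.** *Let $t_k\to\infty$ satisfy (5.4). Then for large $k$ we have $u(t_k)\simeq\sum b_i$ and $|\psi(t_k)|\le C(\sum b_i)^s$.*

*Proof.* Put $B=L^{-1}\sum b_i^{p-1}$, so that $B\simeq\sum b_i$ by (5.2). We work in the metric $h=B^{4/(m-2)}g$. It has bounded volume, satisfies $0<\mathrm{Scal}_h\le C$, and obeys
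$$Y\|w\|_p^2\le\int c_m|\nabla w|^2+\mathrm{Scal}_h\,w^2 .$$
Put $v=u/B$ and $f=B^{-s}|\psi|$. By (4.1) and (5.4), on $[t_k-1,t_k]$ we have $v=v'+v''$, with $c_1\le v'\le C_1$ and $\sup_t\|v''\|_p\to0$.

Apply the Lichnerowicz formula to $f^{a-1}B^{-s}\psi$, with $a\ge1$, and use Kato's inequality. This gives
$$\frac{2a-1}{a^2}\int|\nabla f^a|^2+\frac14\int\mathrm{Scal}_h\,f^{2a}\le\lambda^2\int v^{p-2}f^{2a}.$$
Hence
$$\|f^a\|_p^2\le Ca\int v^{p-2}f^{2a}.\tag{5.5}$$
The norm $\|f\|_{2m/(m-1)}$ is conformally invariant, so it is bounded. Absorbing the contribution of $v''$ in (5.5) and interpolating, we get $\|f\|_{4m}\le C$ for large $k$.

Next we apply De Giorgi's iteration to
$$v^{p-2}\partial_tv=c_m\Delta_hv-\mathrm{Scal}_h\,v+Ef^2v^{\frac{4-m}{m-2}}.$$
For the upper bound take $l_n=C_1(2-2^{-n})$ and $w_n=(v-l_n)_+$. For the lower bound take $l_n=c_1(1+2^{-n})/2$ and $w_n=(l_n-v)_+$. In both cases put
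$$y_n(t)=\int_{\{w_n>0\}}\int_{l_n}^v r^{p-2}(r-l_n)\,dr\;\simeq\int w_n^2+w_n^p,\qquad a_n(t)=\operatorname{vol}_h\{w_n>0\}.$$
Then $y_n'\le-Y\|w_n\|_p^2+\int Qw_n$. Here $Q=Ef^2v^{(4-m)/(m-2)}1_{\{v\ge C_1\}}$ in the first case, and $Q=l_n\mathrm{Scal}_h$ in the second. In both, $\|Q\|_m\le C$. Since $\frac1m+\frac1p=\frac12$,
$$y_n'\le-\tfrac Y2\|w_n\|_p^2+Ca_n .$$

Let $\bar y_n$ be the supremum of $y_n$ on $I_n=[t_k-2^{-n},t_k]$, and put $\theta=4^n\bar y_{n-1}$. On $I_{n-1}$ we have $a_n\le C\theta$ and $y_n\le\bar y_{n-1}$. Hölder's inequality gives $y_n\le C\theta^{2/m}\|w_n\|_p^2$. Thus $y_n'\le-c\theta^{-2/m}y_n+C\theta$, and
$$\bar y_n\le\bar y_{n-1}\exp(-c2^{-n}\theta^{-2/m})+C\theta^{1+2/m}\le C^n\bar y_{n-1}^{1+2/m}.$$
As $\bar y_0\to0$ when $k\to\infty$, we obtain $\bar y_n\to0$ for large $k$. Hence $c_1/2\le v(t_k)\le2C_1$. Moser's iteration of (5.5) now bounds $f$. ∎

### 5.3 The gradient inequality

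**Proposition 5.3.** *Assume (a), (b) or (c) of Theorem 1.4, and let $t_k$ be as in Lemma 5.1. Along a subsequence,*
$$F(t_k)-F_\infty\le C\|\sigma(t_k)\|^{1+\gamma}\quad\text{for some }\gamma>0.$$

*Proof.* A profile on $S^m$ has $J(z_i)\le F_\infty$, by lower semicontinuity of the Dirichlet integral. By the sharp Sobolev inequality and Hijazi's inequality [Hi], $J(z_i)$ is at least the constant in (c). So under (c), only the index $0$ occurs.

*Step 1: splitting.* Write $z=z(t_k)$. Expanding $\langle\mathcal R,\mathcal G\mathcal R\rangle$, and using $2z\cdot\mathcal N=2s\mathcal H$, we get
$$J(z)=\frac m{m-2}\int\mathcal H(z)-\langle\mathcal N(z),\mathcal G\mathcal N(z)\rangle+\langle\mathcal R(z),\mathcal G\mathcal R(z)\rangle .\tag{5.6}$$
By (5.1), $\mathcal G\mathcal R(z)=(w,0)$ with $\|w\|_p\le C\delta$, and the last term of (5.6) is $O(\delta^2)$.

Partition $M$ into sets $\Omega_i$ on which $b_i=\max_jb_j$, and put $N_i=1_{\Omega_i}\mathcal N(z)$. By Lemma 5.2 and (5.2), componentwise,
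$$|N_i|\le C(b_i^{p-1},b_i^{p-s}),\qquad|\mathcal GN_i|\le C(b_i,b_i^s).\tag{5.7}$$

Suppose $i=0$, or $M$ is conformally the round sphere. Then identify $M$ with $X_i$ by the identity, respectively by the Möbius dilation of ratio $\mu_i$ at $x_i$. Put $\Omega_i'=\Omega_i$ and $e_i=0$.

In the remaining cases, use normal coordinates and a radially parallel frame on a ball of fixed radius about $x_i$. In case (b) we first make the metric flat there by a conformal change. Dilation and stereographic projection identify the ball with a subset of $X_i$. Let $\Omega_i'$ be the part of $\Omega_i$ in the ball, and put $e_i=\mu_i^{(m-2)/2}$.

Passing to $X_i$ divides functions by a factor $\simeq b_i$ and spinors by a factor $\simeq b_i^s$. The measure of $X_i$ is $\simeq b_i^p\,dv_g$. Put
$$\varepsilon=\sum_{i\ne j}\varepsilon_{ij}+\sum_ie_i^2\longrightarrow0 .$$
Off $\Omega_i$ we have $b_i\le b_j$ for some $j\neq i$. So (5.3) gives
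$$\operatorname{vol}(X_i\setminus\Omega_i')\le C\varepsilon^s.\tag{5.8}$$

On $X_i$, define $N_i'=1_{\Omega_i'}\mathcal N(z)$ and $Z_i=\mathcal G_{X_i}N_i'$. The sources $N_i'$ are uniformly bounded and converge in measure to $\mathcal N(z_i)$. Hence $Z_i\to z_i$ in $W^{2,q}\times W^{1,q}$ for every $q<\infty$.

*Step 2: interactions.* The scalar part of $N_i$ is nonnegative. For a large fixed $K$, its integral over $B(x_i,K\mu_i)$ is at least $c\mu_i^{(m-2)/2}$. Since $G\simeq d^{2-m}$, the scalar part of $\langle N_i,\mathcal GN_j\rangle$ is $\simeq\varepsilon_{ij}$ for $i\neq j$. The spinor part is $O(\varepsilon_{ij}^s)$ by (5.3) and (5.7). As $s>1$,
$$\langle N_i,\mathcal GN_j\rangle\simeq\varepsilon_{ij}\qquad(i\ne j).\tag{5.9}$$

We claim also that
$$|\mathcal GN_i-Z_i|\le C(e_i,e_i^s)\quad\text{on }\Omega_i',\text{ in the chart},\tag{5.10}$$
$$\frac m{m-2}\int_{\Omega_i}\mathcal H(z)-\langle N_i,\mathcal GN_i\rangle=J_i-m_i,\qquad m_i\simeq e_i^2,\tag{5.11}$$
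where $J_i=\frac m{m-2}\int_{\Omega_i'}\mathcal H(z)-\langle N_i',Z_i\rangle$ is computed on $X_i$.

If $e_i=0$, this is conformal covariance. Otherwise, let $G_0,\Gamma_0$ be the Euclidean kernels. The expansions of the Green kernels in the chart, including the volume element in $y$, are
$$G=G_0\,\big(1+O(|x|^2)\big)+A(x,y),\qquad\Gamma=\Gamma_0+O\big(|x|^2|x-y|^{1-m}\big)+O(1).$$
In case (b) the terms containing $|x|^2$ are absent. For $m=3$ these formulas follow from the Hadamard expansions of $L^{-1}$ and $D^{-1}=D(D^2)^{-1}$, together with $|y|^2\le2|x|^2+2|x-y|^2$.

The function $A$ is bounded. As $x,y\to0$ and $k\to\infty$, it tends to the regular part of $G$ on the diagonal at $\lim x_i$. We now use the positive mass theorem [LP, AH]: this number is positive when $Y>0$, $M$ is not conformally round, and either $m=3$ or the metric is flat near the point.

The two components of $N_i$ have $L^1$ norms $O(e_i)$ and $O(e_i^s)$. So the bounded terms in the kernels contribute $O(e_i,e_i^s)$ to (5.10). By dominated convergence, $A$ contributes $(c+o(1))e_i^2$ to $m_i$, with $c>0$. The bounded part of $\Gamma$ contributes $O(e_i^{2s})$.

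For $m=3$, the terms containing $|x|^2$ contribute $O(|x|^2b_i,|x|^2b_i^2)=O(e_i,e_i^2)$ to (5.10), by (5.2). They and the volume element contribute $O(\int|x|^2b_i^6)=O(e_i^4)$ to $m_i$.

Outside the chart $b_i\le Ce_i$. That region contributes $O(e_i^{p-1},e_i^{p-s})$ to (5.10) and $O(e_i^p)$ to $m_i$. The claim follows.

*Step 3: each piece is almost critical.* On $\Omega_i'$,
$$z-Z_i=(w,0)+\sum_{j\ne i}\mathcal GN_j+(\mathcal GN_i-Z_i).$$
Put $\kappa_i=(e_i+\sum_{j\ne i}b_j)/b_i$, which is bounded on $\Omega_i'$. By (5.7) and (5.10), measured on $X_i$,
$$|z-Z_i|\le C\big(|w|/b_i+\kappa_i\big).$$
Since $s\le2$, we have $\kappa_i^2\le C\kappa_i^s$. So (5.3) gives
$$\|z-Z_i\|_{L^1(\Omega_i')}\le C(\delta+\varepsilon),\qquad\|z-Z_i\|^2_{L^2(\Omega_i')}\le C(\delta^2+\varepsilon^s).$$

On $X_i$, both $z|_{\Omega_i'}$ and $Z_i$ take values in a fixed compact convex set on which $\mathcal H$ is smooth. We have $\mathcal R(Z_i)=N_i'-\mathcal N(Z_i)$, so with (5.8),
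$$\|\mathcal R(Z_i)\|_1\le C(\delta+\varepsilon),\qquad\|\mathcal R(Z_i)\|_2^2\le C(\delta^2+\varepsilon^s).$$
Moreover,
$$J_i-J(Z_i)=\int_{\Omega_i'}\big[\mathcal H(Z_i)-\mathcal H(z)-2\mathcal N(z)\cdot(Z_i-z)\big]+\int_{X_i\setminus\Omega_i'}\mathcal H(Z_i)=O(\delta^2+\varepsilon^s).$$
Lemma A.1 now gives $|J_i-J(z_i)|\le C(\delta+\varepsilon)^{1+\gamma}$ for some $0<\gamma\le s-1$.

Insert this, (5.9) and (5.11) into (5.6). Letting $k\to\infty$ shows first that $F_\infty=\sum J(z_i)$. We then obtain
$$F(t_k)\le F_\infty-c\varepsilon+C(\delta+\varepsilon)^{1+\gamma}\le F_\infty+C\delta^{1+\gamma}$$
for large $k$. ∎

### 5.4 Proof of Theorem 1.4

There are $\gamma>0$ and $C$ such that $F-F_\infty\le C\|\sigma\|^{1+\gamma}$ at all large regular times. Otherwise we could find regular $t_k\geq k$ with $F(t_k)-F_\infty>k\|\sigma(t_k)\|^{1+1/k}$. Then $\|\sigma(t_k)\|\to0$, and this contradicts Proposition 5.3.

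By (4.1), $-\frac d{dt}(F-F_\infty)^{\gamma/(1+\gamma)}\ge c\|\sigma\|$ at large times while $F>F_\infty$. Hence $\int_0^\infty\|\sigma\|\,dt<\infty$, and $u(t)$ converges in $L^p$ to some $u_\infty$.

Apply Lemma 5.1 along regular times with $\|\sigma\|\to0$. Strong convergence leaves only the index $0$. So $u_\infty$ is smooth and positive, and it is part of a solution of (1.1)–(1.2).

Now (5.4) holds, with the single index $0$, for every sequence $t_k\to\infty$. Lemma 5.2 gives $u\simeq1$, and Lemma 4.2 gives uniform bounds in every $C^k$. Thus $u(t)\to u_\infty$ smoothly. Since $F$ and $E$ converge, so does $\lambda$. ∎

## 6 A solution that does not converge

We prove Theorem 1.5(2) by reducing to one space variable.

### 6.1 The reduction

On the unit quaternions $S^3$, let $X_1,X_2,X_3$ be the fields $qi,qj,qk$. Let $h_a$ be the Berger metric with orthonormal frame $a^{-2}X_1,aX_2,aX_3$. Its volume form is independent of $a$, and its scalar curvature is $8a^2-2a^8$. On $\mathbb H$-valued functions, its Dirac operator is
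$$D_a=a^{-2}iX_1+a(jX_2+kX_3)-\big(a^{-2}+\tfrac12a^4\big).$$
The spinor $\phi(q)=iq^{-1}$ has constant length, and $iX_1\phi=\phi$, $jX_2\phi=kX_3\phi=-\phi$. Hence
$$D_a\phi=-\kappa\phi,\qquad\kappa=2a+\tfrac12a^4 .$$
See [Ht] for the Berger spectrum and [MS] for this spinor.

For small $\eta>0$ put $a(x)=1+\eta\operatorname{sech}^2x$. In the coordinate $r=e^{\pm x}$ we have $\operatorname{sech}^2x=4r^2/(1+r^2)^2$. So
$$g_\eta=\operatorname{sech}^2x\,(dx^2+h_{a(x)})$$
extends smoothly to $S^4$. It tends to the round metric as $\eta\to0$, and so $Y>0$.

We compute in the cylinder metric $dx^2+h_{a(x)}$, and drop the factor $\operatorname{vol}(S^3)$. The slices are minimal, and the scalar curvature is $R=8a^2-2a^8-6(a'/a)^2$. Thus
$$|R-6|+|R'|\le C\eta^2e^{-4|x|},\qquad\kappa\ge\tfrac52+4\eta\operatorname{sech}^2x .$$
The Dirac operator is $(\psi_1,\psi_2)\mapsto(-\psi_2'+D_a\psi_2,\ \psi_1'+D_a\psi_1)$.

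Let $\mathcal S$ be the space of spinors $(f_2\phi,-f_1\phi)$ with $f_1,f_2$ real functions of $x$. The orthogonal projection onto $\mathcal S$ commutes with $D$ and with functions of $x$; the two poles play no role, as they have zero capacity. For $u=u(x)$, the eigenvalue problem in $\mathcal S$ is
$$f_1'+\kappa f_1=\lambda uf_2,\qquad-f_2'+\kappa f_2=\lambda uf_1 .$$
Its eigenspaces are real lines, because the Wronskian of two solutions is constant and tends to zero. The first positive eigenvalue is $\|T^\eta_u\|^{-1}$, where $T_u^\eta$ is the operator on $L^2(\mathbb R)$ with kernel
$$u(x)^{1/2}\,e^{-\int_y^x\kappa}\,u(y)^{1/2}\,1_{\{y<x\}} .$$
By the Perron–Frobenius theorem, the corresponding $f_1,f_2$ are positive.

Lemma 3.1 and Section 4.2 apply within $\mathcal S$, and the flow preserves functions of $x$. With Proposition 4.5, we obtain a smooth global solution from every $u_0(x)$, with $\lambda=\|T_u^\eta\|^{-1}$. Its energy is
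$$F_\eta(u)=\frac{E_\eta(u)}{\|T^\eta_u\|^2},\qquad E_\eta(u)=\int6u'^2+Ru^2 .$$
Let $F_*$ be the infimum of $F_0$, the energy for $\eta=0$, over nonzero $u\ge0$ in $H^1(\mathbb R)$. It is positive, since $\|T_u^0\|\le\frac25\|u\|_\infty$. Translate a compactly supported near-minimizer far away and add a small multiple of $\operatorname{sech}x$. This gives an admissible $u_0$ with $F_\eta(u_0)\le F_*+\eta^2$.

Suppose the conformal factor of this solution, relative to $g_\eta$, is bounded along some $t_k\to\infty$. Then it subconverges in $L^4$. By (4.1), we may shift the times by at most $1$ so that $\|\sigma(t_k)\|\to0$. After rescaling, Lemma 5.1 yields a positive solution, smooth on $S^4$, of
$$\begin{gathered}-6u''+Ru=f_1^2+f_2^2,\qquad f_1'+\kappa f_1=uf_2,\qquad-f_2'+\kappa f_2=uf_1,\\ E_\eta(u)\le F_*+\eta^2.\end{gathered}\tag{6.1}$$
So Theorem 1.5(2) follows from the next lemma.

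### 6.2 Nonexistence of a limit

**Lemma 6.1.** *For small $\eta>0$, (6.1) has no such solution.*

*Proof.* Suppose solutions exist along a sequence $\eta\to0$. Both $u$ and $f=(f_1,f_2)$ are bounded in $H^1(\mathbb R)$. Also $1\le\|T_u^\eta\|\le\frac25\max u$. Let $x_\eta$ be a maximum point of $u$.

The translates by $x_\eta$ subconverge weakly to a solution $(U,\bar f)$ of the system with $\eta=0$. We have $U\ne0$, hence $\bar f\neq0$, and so $\bar f_1,\bar f_2>0$. Then $\|T_U^0\|\ge1$, which gives $E_0(U)\ge F_*$. By the energy bound in (6.1), the translates of $u$ converge strongly in $H^1$. In particular they are uniformly small outside a fixed interval.

The linear system for $f$ then gives $|f|\le Ce^{-2|x-x_\eta|}$. Inverting $-6\partial_x^2+6$ in the first equation gives $u\le Ce^{-|x-x_\eta|}$.

*Suppose $x_\eta$ stays bounded.* Test $T_u^0$ on $u^{1/2}f_2$ and $u^{1/2}f_1$. The same test gives the value $1$ for $T_u^\eta$. The kernel of $T^0_u$ is larger, and is larger by at least $c\eta$ on a fixed compact set of positive measure. So $\|T_u^0\|\ge1+c\eta$, and
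$$F_*\le F_0(u)\le\frac{F_*+C\eta^2}{(1+c\eta)^2}.$$
This is false for small $\eta$.

*Suppose $|x_\eta|\to\infty$.* Differentiating $-6u'^2+Ru^2-2u|f|^2+4\kappa f_1f_2$ and using (6.1) gives the Pohozaev identity
$$\int R'u^2+4\kappa'f_1f_2=0 .$$
The first term contributes $O(\eta^2e^{-2|x_\eta|})$. If $x_\eta\to\pm\infty$, dominated convergence gives
$$\eta^{-1}e^{2|x_\eta|}\int\kappa'f_1f_2\longrightarrow\mp32\int e^{\mp2y}\bar f_1\bar f_2\,dy\ne0 .$$
This is again a contradiction. ∎

## Appendix A. A Łojasiewicz–Simon inequality

We need the following variant of Simon's inequality [Si], in which the term with the small exponent is measured in $L^1$.

**Lemma A.1.** *Let $X$ be a closed spin manifold with positive Yamabe constant, and let $z_*$ be a smooth critical point of $J$ with positive first component. Fix $q>m$. There are $\gamma>0$ and $C$ such that, for $z$ near $z_*$ in $W^{2,q}\times W^{1,q}$,*
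$$|J(z)-J(z_*)|\le C\|\mathcal R(z)\|_1^{1+\gamma}+C\|\mathcal R(z)\|_2^2 .$$

*Proof.* Near $z_*$, the map $\mathcal R$ is real analytic with values in $L^q$. Its derivative $\mathcal R'(z_*)$ is symmetric and Fredholm of index zero. Let $\Pi$ be the $L^2$ projection onto its kernel, which consists of smooth sections. Then $\mathcal R'(z_*)+\Pi$ is invertible. Its inverse is bounded on $L^\infty$, hence by symmetry on $L^1$, and so on $L^2$.

Let $\Theta$ be the analytic local inverse of $z\mapsto\mathcal R(z)+\Pi(z-z_*)$. Given $z$, put $\xi=\Pi(z-z_*)$ and $z'=\Theta(\xi)$. Then $\mathcal R(z')=\Pi(z-z')$, and therefore
$$\mathcal R(z)=\big(\mathcal R'(z_*)+\Pi+Q\big)(z-z'),$$
where $Q$ is a multiplication operator that is small in $L^\infty$. It follows that $\|z-z'\|_r\le C\|\mathcal R(z)\|_r$ for $r=1,2$, and that $\|\mathcal R(z')\|_2\le C\|\mathcal R(z)\|_1$.

Łojasiewicz's inequality for the analytic function $J\circ\Theta$ on the finite-dimensional kernel gives
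$$|J(z')-J(z_*)|\le C\|\mathcal R(z')\|_2^{1+\gamma}.$$
Finally,
$$J(z)-J(z')=\langle\mathcal R(z)+\mathcal R(z'),z-z'\rangle+O(\|z-z'\|_2^2)=O(\|\mathcal R(z)\|_2^2).$$
Adding the two estimates proves the lemma. ∎
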